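\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{constr}[thrm]{Construction}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Pseudo-effective Tangent Bundles]{On Non-uniruled Varieties with Pseudo-effective Tangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety which is not uniruled. We prove that the tangent bundle of $X$ is pseudo-effective exactly when it has a non-zero Hermitian flat direct summand. We then answer a question of Jia, Lee, and Zhong: the Chern numbers of such a variety vanish, and its augmented irregularity is positive in dimension at most $7$ but can be zero in every higher dimension.
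\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. The tangent bundle $T_{X}$ is called pseudo-effective if $\mathcal{O}_{\mathbb{P}(T_{X})}(1)$ is a pseudo-effective line bundle. This is a very weak form of positivity: one non-zero vector field is enough. Still, when $X$ is not uniruled there are few ways for $T_{X}$ to be positive, and one would like to know them all.

For varieties with $K_{X} \equiv 0$ the answer is given by \cite{hp19}, following the work of \cite{nakayama04} on K3 surfaces: $T_{X}$ is pseudo-effective only if the Beauville--Bogomolov decomposition has an abelian factor. For an arbitrary non-uniruled variety, \cite{hp24} shows that a pseudo-effective tangent bundle has a non-zero direct summand with $c_{1} = 0$. This condition is not sufficient, as K3 surfaces show. Finally, \cite{jlz} proves that a non-uniruled surface has pseudo-effective tangent bundle if and only if it is minimal with $c_{2}=0$, and asks for a generalization. Recall that the augmented irregularity $q^{\circ}(X)$ is the supremum of $h^{1}(X',\mathcal{O}_{X'})$ over the finite \'etale covers $X' \to X$.

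\begin{ques}[\cite{jlz}] \label{jlzquestion}
Let $X$ be a non-uniruled smooth projective variety of dimension $n$. Is the pseudo-effectiveness of $T_{X}$ equivalent to the pair of conditions $c_{n}(X) = 0$ and $q^{\circ}(X) > 0$?
\end{ques}

We give a criterion for pseudo-effectiveness in all dimensions and use it to decide, for each $n$, which of the implications in Question \ref{jlzquestion} hold.

\subsection{Flat summands}

A vector bundle is Hermitian flat if it is defined by a unitary representation of the fundamental group. Such bundles turn out to be the only source of positivity.

\begin{thrm} \label{flatsummand}
Let $X$ be a non-uniruled smooth projective variety. The following are equivalent:
\begin{enumerate}
\item $T_{X}$ is pseudo-effective.
\item $T_{X}$ has a non-zero Hermitian flat direct summand.
\end{enumerate}
\end{thrm}

The proof compares two constraints on the holonomy of the summand found in \cite{hp24}. On the one hand, a positive current in the tautological class must vanish in the direction of the holonomy orbits. On the other hand, if there is no flat summand then the symmetry of the Atiyah class forces the complexified holonomy to have an open orbit whose complement contains no divisor. We do not use minimal models or abundance.

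\begin{rmk}
The term ``pseudo-effective'' is also used for a much stronger condition, in which twisted symmetric powers are required to be generically globally generated. Varieties whose tangent bundles satisfy that condition are studied in \cite{him22} and \cite{mz26}.
\end{rmk}

\subsection{Augmented irregularity}

A flat summand with finite monodromy yields vector fields on a finite \'etale cover. Infinite monodromy is possible, but only when the dimension is large.

\begin{thrm} \label{irregularity}
Let $X$ be a non-uniruled smooth projective variety of dimension $n$ such that $T_{X}$ is pseudo-effective.
\begin{enumerate}
\item Every Chern number of $X$ vanishes, and $\pi_{1}(X)$ is infinite.
\item If $n \leq 4$, then $X$ has a finite \'etale cover of the form $A \times Y$ where $A$ is an abelian variety of positive dimension.
\item If $n \leq 7$, then $q^{\circ}(X) > 0$.
\end{enumerate}
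\end{thrm}

Both bounds are optimal, and the converse implication in Question \ref{jlzquestion} fails as soon as $n \geq 3$.

\begin{thrm} \label{sharpness}
There are non-uniruled smooth projective varieties $X$ of dimension $n$ of each of the following kinds.
\begin{enumerate}
\item For every $n \geq 8$: $T_{X}$ is pseudo-effective and $q^{\circ}(X) = 0$.
\item For every $n \geq 5$: $T_{X}$ is pseudo-effective, but $H^{0}(X',\Sym^{m}T_{X'}) = 0$ for all $m > 0$ and all finite \'etale covers $X' \to X$.
\item For every $n \geq 3$: $c_{n}(X) = 0$ and $q^{\circ}(X) > 0$, but $T_{X}$ is not pseudo-effective.
\end{enumerate}
\end{thrm}

\begin{rmk}
Foliations with Hermitian flat tangent bundle are analyzed in \cite{pt13}, and in the K\"ahler setting in \cite{dppt24}. Our use of the Shafarevich map to produce a family of abelian varieties follows \cite{pt13}. That paper also observes that the families in \cite{faltings83} carry flat foliations with infinite monodromy, and the examples in Theorem \ref{sharpness} (1) and (2) are of the same type. In particular, once Theorem \ref{flatsummand} is known the bound $n \leq 4$ is close to the results of \cite{pt13}. The main new points are Theorem \ref{flatsummand} and the exact range in which $q^{\circ}(X)$ must be positive.
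\end{rmk}

\section{Background}

We work over $\mathbb{C}$. Varieties are connected, smooth, and projective unless we say otherwise. Throughout $n$ denotes the dimension of $X$.

\subsection{Definitions}

For a vector bundle $E$ on $X$ we write $\mathbb{P}(E)$ for the bundle of lines in $E^{\vee}$. We say that $E$ is \emph{pseudo-effective} if $E \neq 0$ and $\mathcal{O}_{\mathbb{P}(E)}(1)$ is pseudo-effective, or equivalently if the first Chern class of this line bundle contains a closed positive current. There is also a description in terms of sections.

\begin{lem}[\cite{druel18}, Section 2] \label{sectioncriterion}
Let $H$ be an ample line bundle on $X$. A vector bundle $E$ is pseudo-effective if and only if for every $c > 0$ there are positive integers $i$ and $j$ with $i > cj$ and $H^{0}(X,\Sym^{i}E \otimes H^{j}) \neq 0$.
\end{lem}

Thus pseudo-effectiveness is preserved by finite \'etale pull-back, and a bundle with a pseudo-effective subbundle is pseudo-effective. A non-zero Hermitian flat bundle is nef and hence pseudo-effective. We will use the standard facts that a holomorphic form with values in a Hermitian flat bundle is closed, and in particular that a holomorphic section of such a bundle is parallel.

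\subsection{Subsheaves of the Tangent Bundle}

By \cite{bdpp13}, $X$ is non-uniruled if and only if $K_{X}$ is pseudo-effective. The next two theorems control the subsheaves of $T_{X}$ in this case.

\begin{thrm}[\cite{cp19}] \label{campanapaun}
Suppose that $X$ is not uniruled. For any subsheaf $\mathcal{D} \subset T_{X}$ the class $-c_{1}(\mathcal{D})$ is pseudo-effective. In particular, if $\mathcal{D}$ has degree $0$ with respect to an ample class then $c_{1}(\mathcal{D}) \equiv 0$.
\end{thrm}

\begin{thrm}[\cite{lpt18}, Section 5] \label{lpt}
Suppose that $X$ is not uniruled and that $\mathcal{D} \subset T_{X}$ is a saturated subsheaf with $c_{1}(\mathcal{D}) \equiv 0$.
\begin{enumerate}
\item $\mathcal{D}$ is a direct summand of $T_{X}$.
\item If $\mathcal{D}$ is a foliation, then $\det \mathcal{D}$ is a torsion line bundle.
\end{enumerate}
\end{thrm}

\subsection{Holonomy}

Let $H$ be an ample line bundle and let $\omega \in c_{1}(H)$ be a K\"ahler form. By \cite{uy86}, an $H$-polystable bundle $E$ of degree $0$ has a Hermitian metric whose Chern curvature $\Theta$ satisfies
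\begin{equation} \label{he}
\Theta \wedge \omega^{n-1} = 0.
\end{equation}
If the real Chern classes of $E$ vanish, then any metric satisfying \eqref{he} is flat (\cite{kobayashi87}, Chapter IV).

A smooth subbundle of $E$, or of a tensor bundle built from $E$, is \emph{parallel} if it is preserved by the Chern connection. A parallel complex subbundle is holomorphic, and so is its orthogonal complement. It is therefore a holomorphic direct summand.

\begin{defn}
Let $\mathfrak{u}(E)$ be the bundle of skew-Hermitian endomorphisms of $E$. We denote by $\mathfrak{k}$ the smallest parallel real subbundle of $\mathfrak{u}(E)$ that contains $\Theta(v,w)$ for all real tangent vectors $v$ and $w$. We set $\mathfrak{g} = \mathfrak{k} \otimes \mathbb{C} \subset \End(E)$.
\end{defn}

By \cite{as53}, $\mathfrak{k}_{x}$ is the Lie algebra of the restricted holonomy group at $x$.

For a complex Lie algebra $\mathfrak{s} \subset \mathfrak{gl}(V)$, the \emph{first prolongation} $\mathfrak{s}^{(1)}$ is the space of linear maps $\phi: V \to \mathfrak{s}$ such that $\phi(v)w = \phi(w)v$ for all $v,w \in V$. We need one consequence of Cartan's classification.

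\begin{thrm}[Cartan; see \cite{kn}] \label{cartan}
Suppose that $\mathfrak{s} \subset \mathfrak{sl}(V)$ acts irreducibly and that $\mathfrak{s}^{(1)} \neq 0$. Then $\mathfrak{s}$ is either $\mathfrak{sl}(V)$ or the algebra $\mathfrak{sp}(V)$ of a symplectic form on $V$.
\end{thrm}

Indeed, the other irreducible subalgebras of $\mathfrak{gl}(V)$ with non-zero prolongation are $\mathfrak{gl}(V)$, $\mathfrak{csp}(V)$, and the complexified isotropy algebras of irreducible Hermitian symmetric spaces. All of these contain the scalars.

\subsection{Maps to Varieties of General Type}

The Shafarevich map of Campana and Koll\'ar contracts the subvarieties through a very general point on which a given representation has finite image. For semisimple groups its target is of general type.

\begin{thrm}[\cite{zuo96}, \cite{cce15}] \label{shafarevich}
Let $G$ be a connected semisimple complex algebraic group and let $\rho: \pi_{1}(X) \to G$ have torsion-free, Zariski dense image. There is a variety $S$ of general type, dense Zariski open sets $X^{0} \subset X$ and $S^{0} \subset S$, and a smooth projective morphism $s: X^{0} \to S^{0}$ with connected fibers, such that $\rho$ is trivial on the fundamental group of each fiber.
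\end{thrm}

We write $\mathbb{D}$ for the unit disc. The following is the usual consequence of the Schwarz lemma for volume forms.

\begin{thrm}[\cite{ko75}] \label{kobayashiochiai}
Let $S$ be a variety of general type of dimension $d \geq 1$. Every meromorphic map $\mathbb{C} \times \mathbb{D}^{d-1} \dashrightarrow S$ has generic rank less than $d$.
\end{thrm}

\section{Currents and Holonomy}

In this section $E$ is a vector bundle of rank $r \geq 2$ on $X$ with a metric satisfying \eqref{he}, and $\pi: \mathbb{P}(E) \to X$ is the projection. We identify directions in which every positive current in the tautological class is trivial. The argument is a version of the Bochner principle for currents.

The Chern connection splits the tangent bundle of $\mathbb{P}(E)$ into smooth complex subbundles, horizontal and vertical. A real vector field $v$ on $X$ has a horizontal lift $v^{h}$. A smooth section $A$ of $\End(E)$ acts infinitesimally on the fibers of $\pi$ and so defines a vertical real vector field $\widehat{A}$.

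\begin{prop} \label{annihilation}
Let $T$ be a closed positive current in $c_{1}(\mathcal{O}_{\mathbb{P}(E)}(1))$. The contraction $\iota_{\xi}T$ vanishes if either
\begin{enumerate}
\item $\xi$ is a horizontal vector field, or
\item $\xi = \widehat{A}$ for a smooth section $A$ of $\mathfrak{g}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the Chern form of the induced metric on $\mathcal{O}_{\mathbb{P}(E)}(1)$. It decomposes as $\Omega = \Omega_{v} + \Omega_{h}$ with no mixed terms. The vertical part $\Omega_{v}$ is the Fubini--Study form of the fibers. At the point given by a unit vector $e \in E^{\vee}$, the horizontal part $\Omega_{h}$ is the pull-back of $-\frac{i}{2\pi} \langle \Theta_{E^{\vee}}e,e \rangle$. By \eqref{he} we have $\Omega_{h} \wedge \pi^{*}\omega^{n-1} = 0$, so that for every $k$
\begin{equation*}
\Omega^{k} \wedge \pi^{*}\omega^{n-1} = \Omega_{v}^{k} \wedge \pi^{*}\omega^{n-1}.
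\end{equation*}
For $k = r-1$ this shows that $\Psi := \Omega_{v}^{r-1} \wedge \pi^{*}\omega^{n-1}$ is closed. For $k = r$ it shows that $\Omega \wedge \Psi = 0$. Therefore
\begin{equation*}
\int_{\mathbb{P}(E)} T \wedge \Psi = \int_{\mathbb{P}(E)} \Omega \wedge \Psi = 0.
\end{equation*}
Choose a local frame of horizontal and vertical vectors that is unitary for $\pi^{*}\omega + \Omega_{v}$. In this frame $T$ is a positive semidefinite matrix of measures, and $T \wedge \Psi$ is a positive multiple of the sum of the horizontal diagonal entries. These entries must vanish, and by semidefiniteness so must the rows and columns containing them. This proves (1).

Let $\mathcal{N}$ be the set of smooth real vector fields $\xi$ on $\mathbb{P}(E)$ with $\iota_{\xi}T = 0$. It is a module over the smooth functions, and it is stable under the complex structure since $T$ has type $(1,1)$. As $T$ is closed, Cartan's formula shows that the Lie derivative of $T$ along any $\xi \in \mathcal{N}$ is zero. Hence $\mathcal{N}$ is closed under brackets and is preserved by the flow of each of its elements.

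Now let $\mathcal{S}$ be the set of smooth sections $A$ of $\mathfrak{u}(E)$ with $\widehat{A} \in \mathcal{N}$, and put $\mathfrak{a}_{x} = \{ A(x) \, | \, A \in \mathcal{S} \}$. For real vector fields $v,w$ on $X$ we have
\begin{equation*}
[v^{h},w^{h}] - [v,w]^{h} = \pm \widehat{\Theta(v,w)},
\end{equation*}
so $\Theta(v,w) \in \mathcal{S}$ by (1). The flow of $v^{h}$ is induced by parallel transport in $E$ along the flow lines of $v$. Since it preserves $\mathcal{N}$, the spaces $\mathfrak{a}_{x}$ are preserved by parallel transport along the integral curves of all vector fields. They therefore have constant dimension and form a parallel subbundle $\mathfrak{a}$. It follows that $\mathfrak{k} \subset \mathfrak{a}$. A partition of unity shows that every smooth section of $\mathfrak{a}$ lies in $\mathcal{S}$. This proves (2) for sections of $\mathfrak{k}$, and we obtain the general case by applying the complex structure.
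\end{proof}

The next statement is a variant of \cite{hp19} Theorem 1.1, which treats bundles with stable symmetric powers. We need to allow several summands.

\begin{cor} \label{notpsef}
Suppose that $E = \bigoplus_{i} E_{i}$ is a sum of parallel subbundles of rank at least $2$. Suppose that at each point $x$ the algebra $\mathfrak{g}_{x}$ contains $\bigoplus_{i} \mathfrak{s}_{i}$, where $\mathfrak{s}_{i}$ is $\mathfrak{sl}(E_{i,x})$ or $\mathfrak{sp}(E_{i,x})$. Then $E$ is not pseudo-effective.
\end{cor}

\begin{proof}
Suppose that $T$ is a closed positive current in the tautological class. Let $Z \subset \mathbb{P}(E)$ be the set of lines spanned by vectors $e = (e_{i}) \in \bigoplus E_{i}^{\vee}$ with some $e_{i}$ equal to $0$. It is a closed analytic set, possibly empty, of codimension at least $2$.

If $e_{i} \neq 0$ then $\mathfrak{s}_{i} \cdot e_{i} = E_{i,x}^{\vee}$. Thus the vector fields in Proposition \ref{annihilation} span the tangent space at each point outside of $Z$, and $T$ is supported on $Z$. A closed positive $(1,1)$-current supported in codimension $2$ vanishes. This is impossible, since the tautological class is non-zero on the fibers of $\pi$.
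\end{proof}

\section{Flat Summands}

In this section $X$ is not uniruled, and slopes are taken with respect to a fixed ample line bundle $H$.

\subsection{The Summand of Degree Zero}

Theorem \ref{campanapaun} shows that $\mu_{\max}(T_{X}) \leq 0$. We let $\mathcal{F}$ be the maximal destabilizing subsheaf of $T_{X}$ if $\mu_{\max}(T_{X}) = 0$, and we set $\mathcal{F} = 0$ otherwise. Every Hermitian flat subbundle of $T_{X}$ lies in $\mathcal{F}$. The following properties are essentially contained in \cite{pt13} and \cite{hp24}.

\begin{prop} \label{degreezero}
With notation as above:
\begin{enumerate}
\item $T_{X} = \mathcal{F} \oplus \mathcal{G}$, where $\mathcal{F}$ is polystable of degree $0$ and every non-zero subsheaf of $\mathcal{G}$ has negative slope.
\item Every direct summand of $\mathcal{F}$ is a foliation with $c_{1} \equiv 0$.
\item If $T_{X}$ is pseudo-effective, then so is $\mathcal{F}$.
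\end{enumerate}
\end{prop}

\begin{proof}
By Theorems \ref{campanapaun} and \ref{lpt}, any saturated subsheaf of $\mathcal{F}$ of degree $0$ has $c_{1} \equiv 0$ and is a direct summand of $T_{X}$, hence also of $\mathcal{F}$. This proves (1).

The map $\bigwedge^{2}\mathcal{F} \to T_{X}/\mathcal{F}$ induced by the Lie bracket vanishes by comparing slopes, so $\mathcal{F}$ is a foliation. Suppose that $\mathcal{F} = \mathcal{D} \oplus \mathcal{D}'$. The top exterior power of the projection $T_{X} \to \mathcal{D}'$ is a holomorphic form with values in the Hermitian flat line bundle $\det \mathcal{D}'$. It is closed, so its kernel $\mathcal{D} \oplus \mathcal{G}$ is a foliation. Intersecting with $\mathcal{F}$ gives (2).

For (3) we may assume that $\mathcal{G} \neq 0$. Put $C = H^{n}/|\mu_{\max}(\mathcal{G})|$ and choose $e > 0$ so that $\mathcal{G}$ is a subbundle of a sum of copies of $H^{e}$. Given $c > C$, Lemma \ref{sectioncriterion} provides $i > cj$ and $k$ such that
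\begin{equation*}
H^{0}(X,\Sym^{i-k}\mathcal{F} \otimes \Sym^{k}\mathcal{G} \otimes H^{j}) \neq 0.
\end{equation*}
The maximal slope of this bundle is non-negative, so $k \leq Cj < i$. In particular $\mathcal{F} \neq 0$. Using the embedding of $\mathcal{G}$ we obtain a non-zero section of $\Sym^{i-k}\mathcal{F} \otimes H^{j+ek}$. Since
\begin{equation*}
\frac{i-k}{j+ek} \geq \frac{c-C}{1+eC}
\end{equation*}
and $c$ is arbitrarily large, $\mathcal{F}$ is pseudo-effective.
\end{proof}

\subsection{The Atiyah Class}

We write $a(E) \in H^{1}(X,\Omega_{X} \otimes \End(E))$ for the Atiyah class of $E$. Up to a constant it is represented by the curvature of any Hermitian metric, and the Chern classes of $E$ are obtained from it by applying invariant polynomials \cite{atiyah57}. The Atiyah class of a summand of $T_{X}$ has a well-known symmetry.

\begin{lem}[cf.~\cite{beauville00}, \cite{kapranov99}] \label{symmetry}
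Suppose that $T_{X} = E \oplus E'$. Then $a(E)$ lies in the direct summand $H^{1}(X,\Sym^{2}E^{\vee} \otimes E)$ of $H^{1}(X,\Omega_{X} \otimes E^{\vee} \otimes E)$.
\end{lem}

\begin{proof}
The class $a(T_{X}) \in H^{1}(X,\Omega_{X} \otimes \Omega_{X} \otimes T_{X})$ is represented by the differences of the trivial connections on coordinate charts. These connections are torsion-free, so $a(T_{X})$ is symmetric in the first two factors. Since $a(T_{X}) = a(E) + a(E')$, its component in $H^{1}(X,E^{\vee} \otimes E'^{\vee} \otimes E)$ is zero. By symmetry its component in $H^{1}(X,E'^{\vee} \otimes E^{\vee} \otimes E)$ is zero as well, and the remaining component of $a(E)$ is symmetric.
\end{proof}

Give $\mathcal{F}$ a metric satisfying \eqref{he} and let $\mathfrak{g} \subset \End(\mathcal{F})$ be the complexified holonomy algebra. There is no reason for this metric to be K\"ahler along the leaves, so Berger's classification does not apply to it. Lemma \ref{symmetry} will serve as a cohomological substitute for the Bianchi identity.

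\begin{prop} \label{holonomy}
Suppose that $\mathcal{F} \neq 0$ and that $T_{X}$ has no non-zero Hermitian flat direct summand. Then the pull-back of $\mathcal{F}$ to some finite \'etale cover satisfies the hypotheses of Corollary \ref{notpsef}.
\end{prop}

\begin{proof}
Inside $W = \mathcal{F}^{\vee} \otimes \End(\mathcal{F})$ consider the parallel subbundles
\begin{equation*}
W_{1} = \mathcal{F}^{\vee} \otimes \mathfrak{g}, \qquad W_{2} = \Sym^{2}\mathcal{F}^{\vee} \otimes \mathcal{F}, \qquad \mathfrak{g}^{(1)} = W_{1} \cap W_{2}.
\end{equation*}
They are holomorphic direct summands, so we may regard their cohomology groups as subspaces of $H^{1}(X,W)$. Lemma \ref{symmetry} shows that $a(\mathcal{F}) \in H^{1}(X,W_{2})$. Since the curvature takes values in $\mathfrak{g}$, we also have $a(\mathcal{F}) \in H^{1}(X,W_{1})$. The injection $W/\mathfrak{g}^{(1)} \to W/W_{1} \oplus W/W_{2}$ is parallel, hence holomorphically split, hence injective on cohomology. We conclude that
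\begin{equation*}
a(\mathcal{F}) \in H^{1}(X,\mathfrak{g}^{(1)}).
\end{equation*}

Let $\mathcal{K} \subset \mathcal{F}$ consist of the vectors $w$ such that $\phi(v)w = 0$ for all $\phi \in \mathfrak{g}^{(1)}$ and $v \in \mathcal{F}$ over the same point. It is a parallel subbundle. The class $a(\mathcal{K})$ is the image of $a(\mathcal{F})$ under the projection $\End(\mathcal{F}) \to \End(\mathcal{K})$, and the induced map on $W$ kills $\mathfrak{g}^{(1)}$. Thus $a(\mathcal{K}) = 0$ and the Chern classes of $\mathcal{K}$ vanish. The induced metric on $\mathcal{K}$ satisfies \eqref{he}, so it is flat. Our hypothesis now gives $\mathcal{K} = 0$.

Fix a point $x$ and write $\mathcal{F}_{x} = \bigoplus_{i} V_{i}$ as an orthogonal sum of irreducible $\mathfrak{g}_{x}$-modules. Let $\mathfrak{s}_{i}$ be the image of $\mathfrak{g}_{x}$ in $\mathfrak{gl}(V_{i})$, and let $\mathfrak{h}_{i} \subset \mathfrak{g}_{x}$ be the ideal of elements that kill $V_{j}$ for all $j \neq i$. For $\phi \in \mathfrak{g}_{x}^{(1)}$, $v \in V_{i}$, and $w \in V_{j}$ with $j \neq i$, we have
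\begin{equation} \label{blockdiagonal}
\phi(v)w = \phi(w)v \in V_{j} \cap V_{i} = 0.
\end{equation}
Since $\mathcal{K}_{x} = 0$, it follows that for each $i$ there are $\phi \in \mathfrak{g}_{x}^{(1)}$ and $v,w \in V_{i}$ with $\phi(v)w \neq 0$. Restricting $\phi$ to $V_{i}$ shows that $\mathfrak{s}_{i}^{(1)} \neq 0$, and \eqref{blockdiagonal} shows that $\phi(v)$ is a non-zero element of $\mathfrak{h}_{i}$.

In particular the modules $V_{i}$ are pairwise non-isomorphic, so they are the only irreducible submodules of $\mathcal{F}_{x}$. The holonomy group normalizes $\mathfrak{g}_{x}$ and therefore permutes them. The restricted holonomy group is connected, so this permutation action factors through $\pi_{1}(X)$. After passing to a finite \'etale cover we may assume that each $V_{i}$ is the fiber of a parallel subbundle $\mathcal{F}_{i}$.

Let $\Theta_{i}$ be the curvature of $\mathcal{F}_{i}$. By \eqref{he} the closed $(1,1)$-form $\mathrm{tr}\,\Theta_{i}$ is primitive. Thus it is harmonic and $\mathcal{F}_{i}$ has degree $0$. The cover is not uniruled, so Theorem \ref{campanapaun} gives $c_{1}(\mathcal{F}_{i}) \equiv 0$, and hence $\mathrm{tr}\,\Theta_{i} = 0$. It follows that $\mathfrak{s}_{i} \subset \mathfrak{sl}(V_{i})$. As $\mathfrak{s}_{i}^{(1)} \neq 0$, we have $\dim V_{i} \geq 2$, and Theorem \ref{cartan} shows that $\mathfrak{s}_{i}$ is $\mathfrak{sl}(V_{i})$ or $\mathfrak{sp}(V_{i})$. These algebras are simple, so the non-zero ideal $\mathfrak{h}_{i}$ maps isomorphically onto $\mathfrak{s}_{i}$. Thus $\mathfrak{g}_{x} = \bigoplus_{i} \mathfrak{s}_{i}$, and by parallel transport the same holds at every point.
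\end{proof}

\begin{proof}[Proof of Theorem \ref{flatsummand}:]
A non-zero Hermitian flat summand is a pseudo-effective subbundle, so (2) implies (1). Conversely, if $T_{X}$ is pseudo-effective then by Proposition \ref{degreezero} the pull-back of $\mathcal{F}$ to any finite \'etale cover is pseudo-effective. If (2) failed, this would contradict Proposition \ref{holonomy} and Corollary \ref{notpsef}.
\end{proof}

\section{Augmented Irregularity}

We next study the monodromy of a flat summand. When it is infinite, we will find it inside the homology of a family of abelian subvarieties of $X$. All of its Galois conjugates must then appear as well, and this forces the dimension of $X$ to be large.

\subsection{Families of Abelian Varieties}

The arguments of this subsection follow \cite{pt13}. We include them in order to keep track of the local systems.

\begin{lem} \label{vertical}
Let $\mathcal{U} \subset T_{X}$ be a Hermitian flat subbundle and let $s: X \dashrightarrow S$ be a dominant rational map to a variety of general type. Then $\mathcal{U}$ is tangent to the fibers of $s$.
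\end{lem}

\begin{proof}
Let $u$ be a parallel section of $\mathcal{U}$ on the universal cover $\widetilde{X}$. It is a holomorphic vector field whose length for the pull-back of a K\"ahler metric is bounded. It therefore has a holomorphic flow $\mathbb{C} \times \widetilde{X} \to \widetilde{X}$. Suppose that $ds(u)$ is not identically zero, and set $d = \dim S$. Through a general point of $\widetilde{X}$ we can choose a polydisc $\mathbb{D}^{d-1}$ whose tangent space, together with $u$, maps onto the tangent space of $S$. Applying the flow gives a meromorphic map $\mathbb{C} \times \mathbb{D}^{d-1} \dashrightarrow S$ of generic rank $d$, contrary to Theorem \ref{kobayashiochiai}.
\end{proof}

For an abelian scheme $\mathcal{A} \to S^{0}$ we write $\mathbb{H}$ for the local system with fibers $H_{1}(\mathcal{A}_{b},\mathbb{Z})$.

\begin{prop} \label{abelianscheme}
Suppose that $X$ is not uniruled, that $T_{X}$ is pseudo-effective, and that no finite \'etale cover of $X$ has a non-zero vector field. After replacing $X$ by a finite \'etale cover, we can find
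\begin{enumerate}
\item an irreducible representation $\rho: \pi_{1}(X) \to SU(r)$ with $r \geq 2$ whose image is infinite and torsion-free,
\item a morphism $s: X^{0} \to S^{0}$ as in Theorem \ref{shafarevich} with $d = \dim S \geq 1$, such that $\rho$ descends to a local system $U$ on $S^{0}$, and
\item an abelian scheme $\mathcal{A} \to S^{0}$ of relative dimension $g \leq n-d$, such that $U \oplus \overline{U}$ is a quotient of $\mathbb{H}_{\mathbb{C}}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{flatsummand}, $T_{X}$ has a non-zero Hermitian flat summand. Pass to a cover on which its monodromy has connected Zariski closure, and let $\mathcal{U}$ be an irreducible flat summand. Denote its rank by $r$, its monodromy by $\rho$, and the Zariski closure of the image of $\rho$ by $G$. The group $G$ is connected and is unchanged by further covers. Proposition \ref{degreezero} and Theorem \ref{lpt} show that $\det \rho$ has finite order, so that $G \subset SL_{r}(\mathbb{C})$. Since $G$ acts irreducibly it is semisimple. If $r = 1$ then $\mathcal{U}$ is trivial and $X$ has a vector field. Thus $r \geq 2$ and $\rho$ has infinite image. By Selberg's lemma the image is torsion-free after one more cover. This proves (1), and (2) follows from Theorem \ref{shafarevich}.

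The geometric generic fiber of $s$ is not uniruled, so it admits no non-trivial action of a connected linear algebraic group. By Chevalley's theorem the identity component of the automorphism group of the generic fiber is an abelian variety. After shrinking $S^{0}$ it extends to an abelian scheme $\mathcal{A} \to S^{0}$ acting faithfully on the fibers $F_{b}$ of $s$, with
\begin{equation*}
\Lie(\mathcal{A}_{b}) = H^{0}(F_{b},T_{F_{b}}).
\end{equation*}
The stabilizer of a point of $F_{b}$ acts faithfully on a sufficiently high infinitesimal neighborhood of that point. It is thus both affine and proper, hence finite. This gives $g \leq n-d$.

Let $\tau: T_{X} \to \mathcal{U}$ be a projection, viewed as a closed $1$-form with values in $\mathcal{U}$. Since $\mathcal{U}|_{F_{b}}$ is the trivial bundle with fiber $U_{b}$, contraction with $\tau$ defines a linear map
\begin{equation*}
\ell_{b}: \mathbb{H}_{\mathbb{R},b} = \Lie(\mathcal{A}_{b}) \to U_{b}.
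\end{equation*}
By Lemma \ref{vertical} the elements of $U_{b}$ are vector fields on $F_{b}$, so $\ell_{b}$ is surjective. If $\gamma$ is a loop in $\mathcal{A}_{b}$ and $x \in F_{b}$, then $\ell_{b}(\gamma)$ is the integral of $\tau$ over the loop $\gamma \cdot x$. As $\tau$ is closed, Stokes' theorem shows that the maps $\ell_{b}$ form a surjection of real local systems $\mathbb{H}_{\mathbb{R}} \to U$. Its complexification maps onto $U \otimes_{\mathbb{R}} \mathbb{C} = U \oplus \overline{U}$.
\end{proof}

\subsection{Galois Conjugates}

A \emph{conjugate} of a complex local system $U$ is a local system $U^{\sigma}$ obtained by applying a field automorphism $\sigma$ of $\mathbb{C}$ to the monodromy matrices. By \cite{deligne87}, $\mathbb{H}_{\mathbb{C}}$ is semisimple and each of its irreducible summands underlies a polarized complex variation of Hodge structure.

\begin{lem} \label{conjugates}
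In the situation of Proposition \ref{abelianscheme} we have $g \geq 2r$. If $g \leq 5$, then $X$ maps onto a curve of genus at least $2$.
\end{lem}

\begin{proof}
Since $\mathbb{H}_{\mathbb{C}}$ is defined over $\mathbb{Q}$, all conjugates of $U$ occur in it with the same multiplicity $m$. Let $e$ be the number of conjugates up to isomorphism and let $\mathbb{V} \subset \mathbb{H}_{\mathbb{C}}$ be the sum of their isotypic components. Then
\begin{equation*}
rem = \mathrm{rank}(\mathbb{V}) \leq 2g.
\end{equation*}
The subsystem $\mathbb{V}$ is stable under $\Aut(\mathbb{C})$, so it is defined over $\mathbb{Q}$. Its monodromy group preserves a lattice and is therefore discrete. This group is infinite, so there is a conjugate $V = U^{\sigma}$ with unbounded monodromy.

If $U \cong \overline{U}$, then $m \geq 2$ by Proposition \ref{abelianscheme} (3), and $e \geq 2$ since $V \not \cong U$. Otherwise $U$ is not isomorphic to $U^{\vee} \cong \overline{U}$. Then $U$, $U^{\vee}$, $V$, $V^{\vee}$ are four distinct conjugates and $e \geq 4$. In both cases $em \geq 4$, so that $g \geq 2r$.

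Suppose now that $g \leq 5$. Then $r = 2$. The standard representation of $SU(2)$ is isomorphic to its complex conjugate, so $m \geq 2$ and $e \geq 2$. The inequality $em \leq 5$ leaves only the possibility $\mathbb{V} \cong U^{\oplus 2} \oplus V^{\oplus 2}$. Since $U$ has bounded monodromy, the monodromy group $\Gamma$ of $V$ is discrete. Note that $\Gamma$ is the image of $\rho^{\sigma}$, because $\pi_{1}(X^{0})$ surjects onto both $\pi_{1}(X)$ and $\pi_{1}(S^{0})$. In particular $\Gamma$ is torsion-free.

As $\Gamma$ is unbounded, the polarization of $V$ is indefinite. Thus $\Gamma \subset SU(1,1)$ and the Hodge decomposition of $V$ has two pieces of rank one. The Hodge filtration gives a holomorphic line subbundle on which the polarization is definite. Pulling back by $s$, we obtain a $\rho^{\sigma}$-equivariant holomorphic map to $\mathbb{D}$ from the preimage of $X^{0}$ in the universal cover $\widetilde{X}$. It is not constant since $V$ is irreducible, and it extends to $\widetilde{X}$ since it is bounded. We get a non-constant holomorphic map from $X$ to the hyperbolic Riemann surface $\Gamma \backslash \mathbb{D}$. This surface must be compact, and so has genus at least $2$.
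\end{proof}

\begin{proof}[Proof of Theorem \ref{irregularity}:]
By Theorem \ref{flatsummand} we can write $T_{X} = \mathcal{U} \oplus E$ with $\mathcal{U}$ non-zero and Hermitian flat. Then $a(\mathcal{U}) = 0$, so Lemma \ref{symmetry} shows that $a(T_{X}) \in H^{1}(X,E^{\vee} \otimes \End(E))$. Any polynomial of degree $n$ in the Chern classes of $X$ therefore lies in the image of $H^{n}(X,\bigwedge^{n}E^{\vee})$, which is zero because $E$ has rank less than $n$. If $\pi_{1}(X)$ were finite, then $\mathcal{U}$ would be trivial on the universal cover, and the projection onto $\mathcal{U}$ would give a non-zero holomorphic $1$-form on a simply connected projective variety. This proves (1).

For (2) and (3), first suppose that a finite \'etale cover $X'$ has a non-zero vector field. As $X'$ is not uniruled, $A = \Aut^{0}(X')$ is an abelian variety of positive dimension. By the theorem of Nishi and Matsumura (see \cite{brion10}) there is an $A$-equivariant morphism $X' \to A/N$ for a finite subgroup $N$. If $Y$ is a component of a fiber, then $Y$ is smooth and the action map $A \times Y \to X'$ is finite \'etale. In particular $q^{\circ}(X) > 0$.

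Otherwise we apply Proposition \ref{abelianscheme}. Lemma \ref{conjugates} gives $n \geq d + 2r \geq 5$, which proves (2). Suppose that $n \leq 7$. If $d = 1$, then $S$ is a curve of genus at least $2$. If $d \geq 2$, then $g \leq 5$ and the second part of Lemma \ref{conjugates} applies. In either case a finite \'etale cover of $X$ dominates a curve of positive genus, which proves (3).
\end{proof}

\section{Examples}

The proof of Theorem \ref{irregularity} tells us where to look for examples. The smallest possibilities that it leaves open are $(d,g) = (1,4)$ for part (2) and $(d,g) = (2,6)$ for part (3). Both are realized by Shimura's families of abelian varieties \cite{shimura63}, which we describe explicitly.

\begin{constr} \label{kuga}
Fix $d \in \{1,2\}$. Let $k$ be a totally real number field of degree $d+1$ with real embeddings $\sigma_{0},\ldots,\sigma_{d}$. Choose $a \in \mathcal{O}_{k}$ with $\sigma_{0}(a) > 0$ and $\sigma_{j}(a) < 0$ for $j \geq 1$. Put $R = \mathcal{O}_{k}[i]$ and give $\Lambda = R^{2}$ the Hermitian form
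\begin{equation*}
h(x,y) = x_{1}\overline{y}_{1} + a x_{2}\overline{y}_{2}.
\end{equation*}
Then $\Lambda_{\mathbb{R}} = W_{0} \oplus \cdots \oplus W_{d}$, where each $W_{j} = \mathbb{C}^{2}$ carries a Hermitian form $h_{j}$. The form $h_{0}$ is positive definite and the others have signature $(1,1)$. Let $\Gamma$ be a torsion-free subgroup of finite index in $SU(h,R)$. Since $h_{0}$ is definite, $\Gamma$ embeds as an irreducible cocompact lattice in $SU(1,1)^{d}$. Thus $Y = \Gamma \backslash \mathbb{D}^{d}$ is a smooth projective variety.

We view a point of $\mathbb{D}^{d}$ as a tuple of negative lines $\ell_{j} \subset W_{j}$ for $j \geq 1$. It determines a complex structure $J$ on $\Lambda_{\mathbb{R}}$, which is multiplication by $i$ on $W_{0}$ and on each $\ell_{j}^{\perp}$, and by $-i$ on each $\ell_{j}$. The map $w \mapsto (w \bmod \ell_{j}, \, h_{j}(\,\cdot\,,w)|_{\ell_{j}})$ is a complex linear isomorphism
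\begin{equation*}
(W_{j},J) \cong W_{j}/\ell_{j} \oplus \ell_{j}^{\vee},
\end{equation*}
and for fixed $w$ it is holomorphic in $\ell_{j}$. Hence the tori $(\Lambda_{\mathbb{R}}/\Lambda,J)$ form a holomorphic family. They are polarized by the $\Gamma$-invariant integral alternating form $\sum_{j} \mathrm{Im}\,h_{j}$. Taking the quotient by $\Gamma$, we obtain a projective abelian scheme $f: X_{d} \to Y$ with
\begin{equation*}
\dim X_{d} = 3d+2, \qquad \pi_{1}(X_{d}) = \Lambda \rtimes \Gamma.
\end{equation*}

Let $\mathcal{U}$ be the Hermitian flat bundle on $Y$ defined by $W_{0}$, and let $\theta_{j}$ be the line bundle on $Y$ defined by $\ell_{j}^{\vee} \cong W_{j}/\ell_{j}$. Then
\begin{equation} \label{tangentbundle}
T_{X_{d}/Y} = f^{*}\Bigl( \mathcal{U} \oplus \bigoplus_{j=1}^{d} \theta_{j}^{\oplus 2} \Bigr), \qquad T_{Y} = \bigoplus_{j=1}^{d} \theta_{j}^{\otimes 2}.
\end{equation}
Suppose that $Y' \to Y$ is any morphism from a non-uniruled variety. The pull-back $X_{d} \times_{Y} Y'$ is not uniruled, since the fibers of $f$ contain no rational curves. Its tangent bundle contains the pull-back of $\mathcal{U}$ and is therefore pseudo-effective.
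\end{constr}

\begin{proof}[Proof of Theorem \ref{sharpness}:]
$ $

(1) Take $d = 2$, so that $\dim X_{2} = 8$. We first check that every subgroup $\Pi \subset \Lambda \rtimes \Gamma$ of finite index has $H_{1}(\Pi,\mathbb{Q}) = 0$. Let $\Gamma'$ be the image of $\Pi$ in $\Gamma$. Since $\Pi \cap \Lambda$ spans $\Lambda_{\mathbb{Q}}$, there is an exact sequence
\begin{equation*}
(\Lambda_{\mathbb{Q}})_{\Gamma'} \to H_{1}(\Pi,\mathbb{Q}) \to H_{1}(\Gamma',\mathbb{Q}).
\end{equation*}
The last term vanishes by the normal subgroup theorem of \cite{margulis91}, as $\Gamma'$ is an irreducible lattice in a group of real rank $2$. Any $\gamma \neq 1$ in $\Gamma'$ acts on $W_{0}$ as a non-trivial element of $SU(2)$, and so does not have the eigenvalue $1$. Thus $\gamma - 1$ is invertible on $\Lambda_{\mathbb{Q}} = k(i)^{2}$ and the first term vanishes as well. This shows that $q^{\circ}(X_{2}) = 0$.

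For $n = 8+m$ with $m \geq 1$, let $Y' \subset Y \times \mathbb{P}^{m+1}$ be a smooth ample divisor with $K_{Y'}$ ample. The Lefschetz theorem gives $\pi_{1}(Y') = \Gamma$. The variety $X = X_{2} \times_{Y} Y'$ has dimension $n$, and it is an abelian scheme over $Y'$ with fundamental group $\Lambda \rtimes \Gamma$. Hence $q^{\circ}(X) = 0$.

\bigskip

(2) Take $d = 1$, and put $X = X_{1} \times C^{n-5}$ for a curve $C$ of genus $2$. Let $X' \to X$ be a finite \'etale cover and let $\mathcal{U}'$ be the pull-back of $\mathcal{U}$. By \eqref{tangentbundle}, $T_{X'}/\mathcal{U}'$ is filtered by pull-backs of line bundles of negative degree on $Y$ or on $C$. These have negative degree with respect to any ample class on $X'$. Thus $\Sym^{m}T_{X'}/\Sym^{m}\mathcal{U}'$ is filtered by semistable bundles of negative slope, and
\begin{equation*}
H^{0}(X',\Sym^{m}T_{X'}) = H^{0}(X',\Sym^{m}\mathcal{U}') = (\Sym^{m}W_{0})^{\Gamma'}
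\end{equation*}
for a subgroup $\Gamma' \subset \Gamma$ of finite index. By Borel's density theorem $\Gamma'$ is Zariski dense in $SL(W_{1})$. Since the representations $W_{0}$ and $W_{1}$ are Galois conjugate, it is also Zariski dense in $SL(W_{0})$. So there are no invariants for $m > 0$.

\bigskip

(3) Let $Z$ be a variety of general type of dimension $n-1 \geq 2$. After blowing up points we may assume that its Euler number $e(Z)$ is positive. If $C$ is a curve of genus $n$, then $e(C \times Z) = -2(n-1)e(Z)$. Let $X$ be the blow-up of $C \times Z$ at $2e(Z)$ distinct points. Then $c_{n}(X) = 0$ and $q^{\circ}(X) > 0$. Since $X$ is of general type, Lemma \ref{vertical} applied to the identity map shows that $T_{X}$ has no non-zero Hermitian flat subbundle. By Theorem \ref{flatsummand} it is not pseudo-effective.
\end{proof}

The varieties in part (3) are not minimal. Our last example shows that the converse implication in Question \ref{jlzquestion} fails even if $K_{X}$ is nef and all Chern numbers vanish.

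\begin{exmple}
Let $Z$ be a simply connected Calabi--Yau threefold with $c_{3}(Z) = 0$, such as the fiber product of two general rational elliptic surfaces over $\mathbb{P}^{1}$. Let $C$ be a curve of genus $2$ and put $X = C \times Z$. Then $K_{X}$ is nef, $q^{\circ}(X) > 0$, and all Chern numbers of $X$ are zero. A Hermitian flat subbundle of $T_{X}$ is trivial on each slice $\{c\} \times Z$. Since $Z$ has no vector fields, it must lie in the pull-back of $T_{C}$, which has negative degree. It is therefore zero, and $T_{X}$ is not pseudo-effective.
\end{exmple}

\end{document}
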